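\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Pic}{\underline{Pic}}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Kb}{\overline{K}}

\title{Mordell-Weil Groups of Linear Systems over Finite Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

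\begin{document}

\begin{abstract}
We study multisections of the relative Picard scheme of a linear system $|dA|$, where $A$ is an ample divisor on a smooth complex projective surface and $d$ is large. Woolf proved that all rational sections come from line bundles on the surface. We prove the same for all multisections of degree less than $d\mu$, where $\mu$ is the least degree of a curve on the surface. This bound is sharp. More generally, we compute the Mordell-Weil group over every extension of degree at most $\varepsilon d^2$ of the function field of $|dA|$. It is generated by the line bundles on the surface and at most one point of the generic curve. The exponent $2$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $|D|$ be a basepoint-free linear system on a smooth projective variety $X$, with function field $K$ and generic member $C$. The rational sections of the relative Picard scheme form the \emph{Mordell-Weil group} $\Pic_C(K)$. In analogy with the strong Franchetta conjecture, Woolf \cite[Theorem 1.1]{woolf} proved that $\pic(X)\to\Pic_C(K)$ is surjective if the non-integral members of $|D|$ have codimension at least two. In this paper, we determine how far $K$ can be enlarged before this fails, and what happens next. A finite extension $L/K$ is a generically finite cover of $|D|$ with arbitrary branching, and a point of $\Pic_C(L)$ is a multisection of the relative Picard scheme.

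If $\dim X\ge3$ and $D$ is sufficiently ample, then the Grothendieck-Lefschetz and Noether-Lefschetz theorems show that no extension produces new classes. So let $X$ be a surface. Let $A$ be an ample divisor, let $D=dA$, and let $\mu$ be the minimum of $\Gamma\cdot A$ over all curves $\Gamma\subset X$.

\begin{theorem}\label{threshold}
For $d$ sufficiently large, the restriction map $\pic(X_L)\to\Pic_C(L)$ is surjective for every extension $L/K$ of degree less than $d\mu$. There is an extension of degree $d\mu$ for which it is not surjective.
\end{theorem}

For example, for plane curves of large degree $d$, the only irreducible multisections of degree less than $d$ are the sections $\cO(n)$. We deduce Theorem \ref{threshold} from a description of the Mordell-Weil group in a much longer range.

\begin{theorem}\label{structure}
There is an $\varepsilon>0$, depending only on $X$ and $A$, such that the following holds for all sufficiently large $d$ and all extensions $L/K$ of degree at most $\varepsilon d^2$.
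\begin{enumerate}
\item If $C(L)$ is empty, then $\Pic_C(L)=\pic(X_L)|_C$.
\item Otherwise $C(L)$ consists of one point $p$, and
\[\Pic_C(L)=\pic(X_L)|_C\oplus\Z p.\]
The conjugates of $p$ over $K$ form the transverse intersection of $C$ with a curve on $X_K$.
\end{enumerate}
\end{theorem}

The order $d^2$ cannot be increased, and some positivity beyond Woolf's hypothesis is necessary (see Section \ref{counterexamples}). We do not determine the best $\varepsilon$ or an explicit bound for $d$. The proof uses Woolf's theorem, and it uses the classification of finite simple groups through a theorem of Mar\'oti.

The later work on these families which we know of concerns the field $K$ itself, or pencils. Koll\'ar and Sacc\`a \cite{ks} study sections over $|D|$ and over lines in $|D|$, and Hartlieb and Pi \cite{hp} study torsors under the Jacobian. The result closest to ours is due to Huang, Kadets and Martin \cite{hkm}. They show that for fixed $k$ and large $d$, the points of degree $kd$ on the generic hypersurface of degree $d$ are cut out by curves. The last sentence of Theorem \ref{structure} is an analogue of their theorem, and it is also proved by a Cayley-Bacharach argument. Our main contribution is the description of $\Pic_C(L)$. The difficulty is that a divisor class defined over a small extension has no evident representative with small support. For infinitesimal bounds on the support of a section, see \cite{fp}, and for bisections over the moduli space of curves of genus four, see \cite{voisin26}.

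The proof has three parts. In Section \ref{support}, we apply Mumford's trace argument \cite{mumford} to all exterior powers of a class $M\in\Pic_C(L)$. Together with an Ax-Schanuel theorem, this shows that a multiple of $M$ is supported, modulo $\pic(X_{\Kb})$, on a curve of small degree defined over $K$. In Section \ref{monodromy}, we compute the Galois action on the intersection of such a curve with $C$. In Section \ref{proof}, we pass from a multiple of $M$ to $M$. We work over $\C$ throughout.

\section{Relative Picard Varieties and Infinitesimal Invariants}

In this section, we fix notation and prove three general lemmas. Write $\cO(n)=\cO_X(nA)$, $\deg\Gamma=\Gamma\cdot A$, and
\[R_n=H^0(X,\cO(n)),\qquad Q_n=H^0(X,\omega_X(n)),\qquad V=R_d.\]
From now on, $K$ is the function field of the affine space $V$, and $f\in V\otimes K$ is the tautological equation of $C$. This adjoins one variable to $K$ and to $L$. The theorems are unaffected, since $C$ and the Picard varieties contain no rational curves. Scalars are extended to $\Kb$ unless another field is named.

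The map $\pic^0(X)\to\pic^0(C)$ is injective, and $\Gal(\Kb/K)$ acts trivially on $\NS(X)$. Hence a point of $\Pic_C(L)$ which comes from $\pic(X_{\Kb})$ comes from $\pic(X_L)$.

If Theorem \ref{structure} is false, then it fails along a sequence with $d\to\infty$ and $m=[L:K]=o(d^2)$. We work along such a sequence, and all assertions are for $d$ large. A curve or a nonzero element of $R_j$ is \emph{small} if its degree is $o(d)$. We increase the degrees of small sections whenever convenient. A subspace is \emph{large} if its codimension is $o(d^2)$.

Fix $c_0$ with $\cO(c_0)$ very ample, and a sufficiently large integer $c$ depending only on $X$ and $A$. In particular, if $\mathcal G$ is one of $\cO_X$, $\omega_X$, $\Omega_X$, then sections of $\mathcal G(n)|_C$ lift to $X$ when $|n-d|\ge c$. By general projections to $\bP^2$, a curve $\Gamma$ is cut out as a set by sections of degree $c_0^2\deg\Gamma$. It follows that
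\begin{equation}\label{bezout}
\Gamma\cdot\Gamma'\le c_0^2\deg\Gamma\deg\Gamma'
\end{equation}
for curves with no common component.

\subsection{A Symmetrizer Lemma}
Let $\mathcal G$ be one of the three bundles above, and put $N_l=H^0(X,\mathcal G(l))^*$. An element of $R_n$ acts by a map $N_{l+n}\to N_l$. The following is a version for large subspaces of the symmetrizer lemma of Donagi and Green (compare \cite{green}).

\begin{lemma}\label{symm}
Given $\nu=o(d^2)$, there is an $l_*(\nu)=o(d)$ with the following property. Let $d/2\le n\le d$, let $U\subset R_n$ be a $K$-subspace of codimension at most $\nu$, and let $\kappa:U\times U\to K^\nu$ be alternating. Then there are a small section $\gamma$ over $K$ and a large $K$-subspace $U'\subset U$ such that for all $l\ge l_*(\nu)$:
\begin{enumerate}
\item[(a)] The span of $U\cdot H^0(\mathcal G(l))$ contains all multiples of $\gamma$ in $H^0(\mathcal G(l+n))$. Equivalently, $\gamma$ kills every element of $N_{l+n}$ killed by $U$.
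\item[(b)] If $b:U\to N_{l+n}$ is linear and $wb(u)=ub(w)$ whenever $\kappa(u,w)=0$, then there is a $\lambda$ with $\gamma b(u)=u\lambda$ for all $u\in U'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=\lfloor(d^2/(\nu+d))^{1/9}\rfloor$ and $t=\binom{q+2}{2}$. Write $n=qr+j$, with $c_0\mid r$ and $d/q^3\le j\le d/q^3+qc_0$. Then $r$ and $tj$ are $o(d)$, and $\dim R_j>t\nu$. Choose a finite map $\rho:X\to\bP^2$ over $\C$ with $\rho^*\cO(1)=\cO(r)$. Let $H\subset R_{qr}$ be the pullback of $H^0(\cO_{\bP^2}(q))$, with basis $h_1,\dots,h_t$.

The kernel $\mathcal M$ of $H\otimes\cO_{\bP^2}\to\cO_{\bP^2}(q)$ is $1$-regular, and $\rho_*(\mathcal G(l))$ is $(-2)$-regular for $l\ge4r+c$. For such $l$ we get $H^1(\Lambda^i\mathcal M\otimes\rho_*(\mathcal G(l)))=0$ for $i=1,2$. Therefore $H\otimes H^0(\mathcal G(l))\to H^0(\mathcal G(l+qr))$ is surjective, and
\[\Lambda^2H\otimes H^0(\mathcal G(l))\to H\otimes H^0(\mathcal G(l+qr))\to H^0(\mathcal G(l+2qr))\]
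is exact. Take $l_*$ to be the maximum of $4r+c+tj$ over all $n$.

Choose nonzero $\gamma_1,\dots,\gamma_t\in R_j$ over $K$ successively, so that $u_i=\gamma_ih_i$ lies in $U$ and $\kappa(u_i,u_{i'})=0$ for $i'<i$. Each step imposes at most $t\nu$ linear conditions. Put $\gamma=\prod\gamma_i$. Part (a) follows from the surjectivity above.

For (b), put $b_i=(\gamma/\gamma_i)b(u_i)$. Then $h_{i'}b_i=h_ib_{i'}$, so by exactness $b_i=h_i\lambda$ for some $\lambda$. Let $U'$ consist of the $u\in U$ with $\kappa(u,u_i)=0$ for all $i$. For $u\in U'$ we have $h_i\gamma b(u)=ub_i=h_iu\lambda$ for all $i$, and hence $\gamma b(u)=u\lambda$.
\end{proof}

\subsection{Infinitesimal Invariants}
For $v\in V$, let $\partial_v$ be the derivation of $\Kb$ over $\C$ with $\partial_vf=v$. A point $p\in C(\Kb)$ has a derivative $\partial_vp\in T_pX$, and $df(\partial_vp)+v(p)=0$. The sheaf $\Omega$ of differentials of $C_{\Kb}$ over $\C$ is dual to
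\[\cT=\{(\theta,v)\in T_X|_C\oplus(V\otimes\cO_C):\theta(f)+v=0\}.\]
For $V'\subset V$, let $\cT_{V'}$ be the subbundle where $v\in V'$, and let $\Omega_{V'}$ be its dual.

Identify $\omega_C$ with $\omega_X(d)|_C$ and $T_X\otimes\omega_X$ with $\Omega_X$. A section of $\cT\otimes\omega_C$, which we call a \emph{test}, is then a pair $(\alpha,\sum v_i\otimes\eta_i)$ with
\[\alpha\in H^0(C,\Omega_X(d)),\qquad\eta_i\in H^0(C,\omega_X(d)),\qquad\alpha\wedge df+\sum v_i\eta_i=0.\]
The \emph{infinitesimal invariant} of a divisor $M$ is its Chern class $\delta_M\in H^1(C,\Omega)$. This is the invariant of Griffiths, Green and Voisin (see \cite{green}). By Serre duality it is a functional on tests. It is additive in $M$, and for a point it is given, up to a universal sign, by
\begin{equation}\label{deltap}
\delta_p\Big(\alpha,\sum v_i\otimes\eta_i\Big)\,df(p)=\alpha(p)+\sum\iota_{\partial_{v_i}p}\,\eta_i(p).
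\end{equation}

\subsection{Traces}
Let $W$ be a finite-dimensional vector space with a linear map to $V$. On $X^k$, put $E_W=\Omega_{X^k}\oplus(W^*\otimes\cO)$. Along $C^k$, the bundle $E_W$ has $k$ independent twisted sections $dF_l$, given by $dF_l(\theta,w)=\theta_l(f)+w(x_l)$. Let $\Omega_W$ be the quotient by them. Differentiating a point $z\in C^k(\Kb)$ gives a map $z^*:\Omega_W|_z\to W^*$. For $\Phi\in H^0(C^k,\Lambda^j\Omega_W)$ and a zero-cycle $Z=\sum n_zz$, put
\[\Phi(Z)=\sum n_z\,z^*\Phi\in\Lambda^jW^*.\]
Call $z$ \emph{special} if its coordinates impose fewer than $k$ conditions on $V$.

\begin{lemma}\label{trace}
Suppose that $\Phi\wedge dF_1\wedge\dots\wedge dF_k$ extends to a section $\Xi$ of $(\Lambda^{j+k}E_W)(d,\dots,d)$ on $X^k$, and that $z^*\Phi=0$ for all special $z$. Then $\Phi(Z)=0$ for every zero-cycle $Z$ defined over $K$.
\end{lemma}

\begin{proof}
As in \cite{mumford}, $\Phi(Z)$ depends only on the rational equivalence class of $Z$. Indeed, pull $\Phi$ back to a smooth projective curve and take its trace under a finite map to $\bP^1$. The result is a regular section of $\Lambda^j(\Omega_{\bP^1}\oplus W^*)$, so it is constant.

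We next use a stratification, as in \cite{flv}. Stratify $X^k$ by the number of conditions imposed on $V$. Over each stratum, $\{(x,v)\in X^k\times V:v(x_l)=0\text{ for all }l\}$ is a vector bundle. By localization and homotopy \cite[1.8, 1.9]{fulton}, its Chow group is generated by closures of preimages of subvarieties of the strata. Now pass to the generic fiber over $V$. We find that $Z$ is equivalent to $Y\cdot C^k$ plus a cycle of special points, where $Y$ is a $k$-cycle on $X^k$ defined over $\C$. By the moving lemma, we may take $Y$ transverse to $C_0^k$ for one smooth member $C_0$, and hence to $C^k$.

Pull back to a resolution $Y'$ of a component of $Y$. At a point $z\in Y'\cap C^k$ we have $\Xi=z^*\Phi\wedge dF_1\wedge\dots\wedge dF_k$. So $z^*\Phi$ is the residue at $z$ of the component of $\Xi/(f(x_1)\cdots f(x_k))$ in $\Lambda^jW^*\otimes\omega_{Y'}$. These residues sum to zero by the global residue theorem \cite[Chapter 5]{gh}.
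\end{proof}

The next lemma turns the vanishing of traces into a statement over $K$. The first half of its proof is a variant of the linear Kemperman-Scherk theorem of Eliahou and Lecouvey \cite{el}.

\begin{lemma}\label{kernel}
Let $L/K$ have degree $m$, let $W$ be a finite-dimensional $K$-vector space, and let $B:W\times W\to L$ be alternating and $K$-bilinear. Suppose that $\tr_{L/K}(B^{\wedge k})=0$ for all $k\ge1$. Then $\{w\in W:B(W,w)=0\}$ has codimension at most $2m-2$.
\end{lemma}

\begin{proof}
Let $E_1,\dots,E_r\subset L$ be $K$-subspaces with $\tr(\prod_{a\in J}E_a)=0$ for every nonempty $J$. Let $I$ be the space of $x\in L$ with $\tr(x\prod_{a\in J}E_a)=0$ for every nonempty $J$, so that $1\in I$. We show by induction on $\sum\dim E_a$ that
\[\sum\dim E_a+\dim I\le m.\]
This is clear if all $E_a$ vanish. Otherwise take $0\ne e\in E_a$. The trace vanishes on $eI$ but not on $I$, so $eI\not\subset I$. Choose $x\in I$ with $xE_a\not\subset I$, and replace $E_a$ by $E_a'=\{e'\in E_a:xe'\in I\}$. The new space $I$ contains $I+xE_a$: for $a\notin J$ use $x\in I$ and the set $J\cup\{a\}$, and for $a\in J$ use $xE_a'\subset I$. So $\dim I$ grows by at least $\dim E_a/E_a'$, which completes the induction. In particular $\sum\dim E_a\le m-1$.

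Put $W_0=W$. While $B$ is nonzero on $W_{a-1}$, choose $u_a\in W_{a-1}$ with $E_a=B(u_a,W_{a-1})\ne0$, and let $W_a$ be the kernel of $B(u_a,\cdot)$ on $W_{a-1}$. For $a_1<\dots<a_k$ and $w_l\in W_{a_l-1}$ we have
\[B^{\wedge k}(u_{a_1},w_1,\dots,u_{a_k},w_k)=k!\prod B(u_{a_l},w_l).\]
Thus the first paragraph applies, and the process ends with an isotropic subspace $W'$ of codimension at most $m-1$. Now repeat it with $W_0=W'$, letting the $u_a$ run through a basis of $W$. The displayed formula still holds, since the Pfaffian is now the determinant of a triangular matrix. After at most $m-1$ further conditions we reach a subspace of the kernel of $B$.
\end{proof}

\section{Counterexamples}\label{counterexamples}

In this section, we show that the bounds in our theorems cannot be relaxed.

\begin{example}\label{onepoint}
Let $\Gamma\subset X$ be an irreducible curve of degree $\mu$. The pairs $(p,v)\in\Gamma\times V$ with $v(p)=0$ form an irreducible cover of $V$ of degree $d\mu$. Over its function field, $p$ is a divisor of degree one on $C$. It does not come from $X$, since every restricted line bundle has degree divisible by $d$.
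\end{example}

\begin{example}
Two distinct points $p,q\in\Gamma\cap C$ are defined over an extension of degree $d\mu(d\mu-1)$. They are independent modulo $\pic(X_{\Kb})$. Indeed, the Galois group of $\Gamma\cap C$ is the symmetric group, so a relation would make all differences of points of $\Gamma\cap C$ torsion modulo $\pic(X_{\Kb})$. Then $p$ would be torsion as well, contrary to Theorem \ref{structure} for $L=K(p)$. So the exponent $2$ is optimal.
\end{example}

\begin{example}
Let $X\subset\bP^4$ be a sextic K3 surface whose Picard group is generated by the hyperplane class $A$, and take $d=1$. All members of $|A|$ are integral, and $\mu=6$. But $C$ has genus four, and its trigonal pencils are defined over a quadratic extension. So Theorem \ref{threshold} does not hold under Woolf's hypothesis alone.
\end{example}

\section{The Support of a Multisection}\label{support}

In this section, $M$ is a divisor on $C$ defined over an extension $L$ of degree $m=o(d^2)$. Our goal is the following weaker form of Theorem \ref{structure}.

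\begin{theorem}\label{smallcurve}
There is a small curve $\Gamma$ over $K$ such that a positive multiple of $M$ lies in the subgroup of $\pic(C_{\Kb})$ generated by $\pic(X_{\Kb})$ and the points of $\Gamma\cap C$.
\end{theorem}

\subsection{Vanishing of the Infinitesimal Invariant}
We begin by producing many tests which are killed by $\delta_M$.

\begin{proposition}\label{isotropy}
Let $e_1,e_2,e_3\ge0$ be $o(d)$, with $e_1-e_2\ge c$. Suppose that
\[a\in R_{e_1},\quad\omega\in Q_{e_2},\quad a'\in R_{d-e_3},\quad\omega'\in Q_{d+e_2-e_1-e_3},\quad\alpha\in H^0(\Omega_X(e_2-e_3))\]
are defined over $K$ and satisfy $a'\omega-a\omega'+\alpha\wedge df=0$ on $C$. Then there are $K$-subspaces $U\subset R_{d-e_1}$ and $S\subset R_{e_3}$ of codimension less than $2m$ such that $\delta_M$ kills the tests
\[(0,\ au'\otimes y\omega u-au\otimes y\omega u')\quad\text{and}\quad(yus\alpha,\ a's\otimes y\omega u-au\otimes y\omega's)\]
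for all $u,u'\in U$, $s\in S$ and $y\in R_{e_1-e_2}$.
\end{proposition}

\begin{proof}
Map $W=R_{d-e_1}\oplus R_{e_3}$ to $V$ by $(u,s)\mapsto au+a's$. The two projections define twisted sections $\mathbf u,\mathbf s$ of $W^*\otimes\cO_X$, and $dF=df+a\mathbf u+a'\mathbf s$. Put
\[\Xi=\omega\wedge\mathbf u+\omega'\wedge\mathbf s+\alpha\wedge\mathbf u\wedge\mathbf s.\]
The hypothesis says that $\Xi\wedge dF=0$ on $C$. Hence $\Xi=\Psi\wedge dF$ for a section $\Psi$ of $(\Lambda^2\Omega_W)(e_2-e_1)$. In a local frame $df,dx$ of $\Omega_X$, write $\omega=\omega_1\,df\wedge dx$, $\omega'=\omega_1'\,df\wedge dx$ and $\alpha=\alpha_f\,df+\alpha_x\,dx$. Then
\begin{equation}\label{psi}
\Psi=dx\wedge\psi+\alpha_f\,\mathbf u\wedge\mathbf s,\qquad\psi=\omega_1\mathbf u+\omega_1'\mathbf s.
\end{equation}
For $y$ defined over $K$, let $B_y=(y\Psi)(M)$, an alternating form on $W$ with values in $L$. By \eqref{deltap} and \eqref{psi}, the values of $\delta_M$ on the two tests are $B_y(u,u')$ and $B_y(u,s)$.

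We apply Lemma \ref{trace} to the product $\Phi$ of the $k$ pullbacks of $y\Psi$ to $C^k$. The first hypothesis holds by construction. For the second, \eqref{psi} shows that $p^*\Psi$ is divisible by the linear form $\psi(p)$ if $(\omega,\omega')$ is nonzero at $p$. Otherwise $\psi(p)=0$, and $p^*\Psi$ is divisible by $\mathbf u(p)$. Now let $z$ be special, and take a linear relation among the evaluations of $V$ at the $z_l$. Both $R_{d-e_1}$ and $Q_{d+e_2-e_1}$ can be multiplied into $V$ by sections which vanish at no $z_l$. So there are relations with the same support among the $\psi(z_l)$ and among the $\mathbf u(z_l)$. If $(\omega,\omega')$ is nonzero at some point of the support, the first relation gives $z^*\Phi=0$. Otherwise the second does.

Taking for $Z$ the sum of the conjugates of $M\times\dots\times M$, we get $\tr(B_y^{\wedge k})=0$ for all $k$. Choose $y$ over $K$ so that $B_y$ has maximal rank on $W\otimes L$. For any $y'$ over $K$ and $t\in K$, the rank of $B_y+tB_{y'}$ is no larger, so $B_{y'}$ vanishes on $\ker B_y\times\ker B_y$. By Lemma \ref{kernel}, $\ker B_y$ contains a $K$-subspace of codimension less than $2m$. Intersect it with the two summands of $W$.
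\end{proof}

We need enough data to which this applies. Choose general sections $x_0\in R_{c_0}$, $\beta_1,\beta_2\in H^0(\Omega_X(c-c_0))$ and $\omega_0\in Q_c$ over $\C$. The expression $x_0\,df-(d/c_0)f\,dx_0$ is a global section of $\Omega_X(d+c_0)$. Let $g_1,g_2\in Q_{d+c}$ be the wedge products of $\beta_1,\beta_2$ with it, and let $g_3=\omega_0f$. For a triple $r=(r_1,r_2,r_3)$ of sections, put
\[g(r)=\sum r_ig_i,\qquad\alpha(r)=x_0(r_1\beta_1+r_2\beta_2).\]
Then $g(r)=\alpha(r)\wedge df$ on $C$.

\begin{lemma}\label{triples}
Let $e=o(d)$ tend to infinity. Put $e_1=\lfloor1.01e\rfloor$, $e_2=e$, $j=\lfloor0.99e\rfloor$ and $e_3=e-j-c$. Let $a\in R_{e_1}$ and $\omega\in Q_{e_2}$ be general over $\C$. Consider the $r\in R_j^3$ over $K$ for which $a'\omega-a\omega'+g(r)=0$ has a solution $a',\omega'$ over $K$. These triples generate $\cO(j)^3$ outside a finite set.
\end{lemma}

\begin{proof}
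Let $Z$ be the reduced finite scheme $a=\omega=0$. By its Koszul resolution, the equation is solvable exactly when $g(r)$ vanishes on $Z$. We have $|Z|\sim1.01e^2A^2$ and $\dim R_j\sim0.49005e^2A^2$. Divide $Z$ into three nearly equal parts $Z_i$. No nonzero element of $R_{j-c_0}$ vanishes on $Z$. So by uniform position, each $Z_i$ imposes independent conditions on $R_{j-c_0}$. Then $I_{Z_i}(j)$ is $0$-regular for $\cO(c_0)$, and hence globally generated with vanishing $H^1$.

The resolution of $I_Z^2$ shows that $V$ generates the $1$-jets along $Z$. At each point of $Z$, the $g_i$ are independent linear functions of the $1$-jet of $f$. We can therefore specialize $f$ so that $g_i$ vanishes on $Z\setminus Z_i$ and nowhere on $Z_i$. For this choice, $r\mapsto g(r)|_Z$ is surjective, and its kernel $\bigoplus H^0(I_{Z_i}(j))$ generates $\cO(j)^3$ outside a finite set. Together these are an open condition on $f$.
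\end{proof}

\begin{proposition}\label{killed}
There are a small section $\gamma$ over $K$ and a large $K$-subspace $V'\subset V$ such that $\gamma\delta_M=0$ in $H^1(C,\Omega_{V'}(\deg\gamma))$.
\end{proposition}

\begin{proof}
By a \emph{syzygy} of degree $n$, we mean a pair $(r,t)$ with $r\in R_{n-c}^3$ and $t=\sum v_i\otimes\eta_i\in V\otimes Q_n$, such that $g(r)+\sum v_i\eta_i=0$ on $X$. A syzygy of degree $d$ gives the test $(\alpha(r),t)$. Choose $\gamma_0$ over $\C$, of bounded degree, which multiplies $\Omega_X$ into the subsheaf generated by the $x_0\beta_i$, and $\omega_X$ into the subsheaf generated by $\omega_0$. Let $j\ge c$ and $V'\subset V$. By lifting to $X$, we see that $\gamma_0^2$ times any section of $\cT_{V'}\otimes\omega_C(-j)$ comes from a syzygy with all $v_i\in V'$.

We first treat syzygies with $r=0$. Apply Proposition \ref{isotropy} with $\omega=\omega_0$, $e_1=2c+l_*(2m)$, any $a\ne0$, and $a'=\omega'=\alpha=0$. Extend $t\mapsto\delta_M(0,t)$ to a functional $\tilde b$ on $V\otimes Q_d$, and define $b:U\to R_{d-c}^*$ by $b(u)(y)=\tilde b(au\otimes\omega_0y)$. Then $u'b(u)=ub(u')$. Lemma \ref{symm}(b) gives $\gamma'$, $U'$ and $\lambda$ with
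\[\tilde b(au\otimes\omega_0\gamma'y)=\lambda(uy)\qquad\text{for }u\in U'.\]
Put $V'=aU'$ and $\gamma_1=\gamma_0\gamma'$. Call a syzygy of degree $d$ \emph{admissible} if $t\in V'\otimes\gamma_1Q_{d-\deg\gamma_1}$. The displayed formula shows that $\delta_M$ kills the admissible syzygies with $r=0$.

Next put $\nu=2m+\codim V'$. Choose $e=o(d)$ so that $\sqrt\nu$, $l_*(\nu)$ and $\deg\gamma_1$ are all $o(e)$. Lemma \ref{triples} gives new sections $a,\omega$ and three triples $r^{(1)},r^{(2)},r^{(3)}$ whose determinant $\Delta$ is nonzero. Apply Proposition \ref{isotropy} to $r^{(i)}$. Since $\dim R_{e_3}>\nu$, there is a nonzero $s_i\in S$ over $K$ with $a's_i\in V'$. The $u\in U$ with $au\in V'$ form a $K$-subspace of $R_{d-e_1}$ of codimension at most $\nu$. For these $u$ and all $y$ divisible by $\gamma_1$, we obtain an admissible syzygy with $r=yus_ir^{(i)}$ which is killed by $\delta_M$. By Lemma \ref{symm}(a), the products $yu$ span all multiples of $\gamma_1\gamma^{(i)}$, for some small $\gamma^{(i)}$ over $K$.

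Put $\gamma_2=\gamma_1\Delta\prod s_i\gamma^{(i)}$. By Cramer's rule, every $r\in R_{d-c}^3$ divisible by $\gamma_2$ occurs in an admissible syzygy killed by $\delta_M$. By the case $r=0$, every admissible syzygy with such an $r$ is killed by $\delta_M$. With $\gamma=\gamma_0^2\gamma_2$, we conclude that $\delta_M$ kills $\gamma H^0(\cT_{V'}\otimes\omega_C(-\deg\gamma))$. This is dual to the assertion.
\end{proof}

\subsection{Integration}
The subspace $V'$ need not be tangent to an algebraic fibration, or even be integrable. We extract from it a single vector field.

\begin{proposition}\label{flat}
There are a small curve $\Gamma$ over $K$ and the following data over $\Kb$: a regular $2$-form $\omega$ on $X\setminus\Gamma$, a $1$-form $\tau$ on $C\setminus\Gamma$ with simple poles and residue divisor $M|_{C\setminus\Gamma}$, and a vector $v\in V$ with nonzero Kodaira-Spencer class. The derivation $\partial_v$ kills the coefficients of $\Gamma$ and $\omega$, and the Gauss-Manin derivative of $\tau$ along $\partial_v$ is the class of $v\omega/df$.
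\end{proposition}

\begin{proof}
Take $\gamma$ and $V'$ from Proposition \ref{killed}, and put $j=\deg\gamma$. The vanishing of $\gamma\delta_M$ gives a rational section $\tau$ of $\Omega_{V'}$ such that $\gamma(\tau-d\log h)$ is regular for each local equation $h$ of $M$. Its restriction to $T_C$ is the required $1$-form.

For $v,w\in V'$, let $\kappa(v,w)\in V/V'$ be the class of $[\partial_v,\partial_w]$. This is alternating, bilinear and defined over $K$. Let $D_v$ denote a local lift of $\partial_v$ to a derivation of $\cO_C$. For $\theta\in T_C$, put
\[\varphi(v)(\theta)=D_v\tau(\theta)-\theta\tau(D_v)-\tau([D_v,\theta]).\]
This is the usual formula for $d\tau(D_v,\theta)$. It does not depend on the lift, and $d\log h$ contributes nothing to it. So $\varphi$ is a linear map to rational $1$-forms on $C$, with $\gamma^2\varphi(v)\in H^0(\omega_C(2j))$. By Cartan's formula, $\varphi(v)$ represents the Gauss-Manin derivative of $\tau$.

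If $\kappa(v,w)=0$, then $\gamma^2d\tau(D_v,D_w)$ is also defined and regular. Changing the lifts by $\theta_v,\theta_w\in T_C$ changes $d\tau(D_v,D_w)$ by $\varphi(v)(\theta_w)-\varphi(w)(\theta_v)$. The Kodaira-Spencer class of $v$ is $v\xi$, where $\xi\in H^1(T_C(-d))$ is the class of
\begin{equation}\label{conormal}
0\to\cO_C(-d)\xrightarrow{df}\Omega_X|_C\to\omega_C\to0.
\end{equation}
Hence $b(v)=\gamma^2\varphi(v)\xi\in H^1(\cO_C(2j-d))$ satisfies $wb(v)=vb(w)$ whenever $\kappa(v,w)=0$.

By Serre duality, $b(v)$ is a functional on $Q_{2d-2j}$ with $fb(v)=0$. Lemma \ref{symm}(b) gives $\gamma'b(v)=v\lambda$ for $v$ in a large $K$-subspace $V''$, with $\gamma'$ small and defined over $K$. Then $V''$ kills $f\lambda$. By Lemma \ref{symm}(a), after multiplying $\gamma'$ and $\lambda$ by a small section over $K$, we have $f\lambda=0$. So $\lambda\in H^1(\cO_C(i-2d))$, where $i=2j+\deg\gamma'$. The class $\lambda\,df\in H^1(\Omega_X(i-d)|_C)$ is a functional on $H^0(\Omega_X(2d-i))$. It is killed by $V''$, because $b(v)$ is a coboundary for \eqref{conormal}. Applying Lemma \ref{symm}(a) once more, we may assume that $\lambda\,df=0$.

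It follows that $\lambda=\omega'\xi$, where $\omega'$ is a section of $\omega_C(i-d)=\omega_X(i)|_C$. Lift $\omega'$ to $X$. For $v\in V''$, the section $\gamma'\gamma^2\varphi(v)-v\omega'$ is killed by $\xi$. It therefore lies in the image of $H^0(\Omega_X(i)|_C)$, which has dimension $o(d^2)$. So it vanishes for $v$ in a large subspace.

Put $\omega=\omega'/(\gamma'\gamma^2)$, and let $\Gamma$ be the zero set of $\gamma'\gamma$. Requiring $\partial_v$ to kill the coefficients of $\omega'$, $\gamma'$ and $\gamma$ imposes $o(d^2)$ more linear conditions. The kernel of $v\mapsto v\xi$ has bounded dimension, so a suitable $v$ exists.
\end{proof}

We will use the following case of the Ax-Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite[Theorem A]{bcfn}. \emph{Let $P\to T$ be an algebraic principal $G$-bundle with a flat connection whose differential Galois group is $G$. Suppose that $G$ is connected and has no proper Zariski dense connected complex Lie subgroup. If an irreducible horizontal analytic curve in $P$ has Zariski dense image in $T$, then its Zariski closure has dimension at least $\dim G+1$.} The hypothesis on $G$ holds if its radical is unipotent. Indeed, a Zariski dense connected Lie subgroup contains $[G,G]$, and $G/[G,G]$ is then a vector group.

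\begin{proof}[Proof of Theorem \ref{smallcurve}]
Spread out the data of Proposition \ref{flat} over a variety \'etale over $V$, so that the points of $M$ and of $\Gamma\cap C$ are sections. There are countably many relations of the desired form modulo $\pic^0(X)$, and each holds on a closed set. So it suffices to find one at a very general point $t$.

Let $T$ be the Zariski closure of the germ of integral curve of $\partial_v$ through $t$. Moving $t$ along this curve and shrinking $T$, we may assume that $T$ is smooth. Both $\Gamma$ and $\omega$ are constant on $T$. Put $X^\circ=X\setminus\Gamma$ and $C_t^\circ=C_t\setminus(\Gamma\cup|M_t|)$. After shrinking again, the groups $\bH=H^2(X^\circ,C_t^\circ;\Q)$ form an admissible variation of mixed Hodge structure on $T$, with an exact sequence
\[0\to H^1(C_t^\circ)/H^1(X^\circ)\to\bH\to H^2(X^\circ)\to0.\]
The lowest weight part is $W_1\bH=H=H^1(C_t)/H^1(X)$. After a finite \'etale cover, the other composition factors are constant, and the algebraic monodromy group $G$ of $\bH$ is connected.

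The group $G$ surjects onto $\Sp(H)$. To see this, recall that the monodromy of the whole linear system is Zariski dense in $\Sp(H)$ \cite[Th\'eor\`eme 5.10]{deligne}. As $t$ is very general, the derived Mumford-Tate group of $H$ at $t$ is $\Sp(H)$. The image of $G$ is a normal subgroup of it \cite[Theorem 1]{andre}. If this image were trivial, the Hodge structure $H$ would be constant on $T$. This contradicts the infinitesimal Torelli theorem, because $C$ is not hyperelliptic and $v$ has nonzero Kodaira-Spencer class. So $G$ is an extension of $\Sp(H)$ by a unipotent group.

The pair $(\omega,\tau)$ defines an algebraic section $s$ of the de Rham bundle of $\bH$, with periods $\int_\sigma\omega-\int_{\partial\sigma}\tau$. Both integrals have derivative $\int_{\partial\sigma}v\omega/df$ along $\partial_v$, so $s$ is flat along our integral curve. Let $s_0=s(t)$. The Gauss-Manin connection is regular, so its differential Galois group is $G$. Let $P$ be the corresponding $G$-bundle of frames. The horizontal lift of the integral curve lies in the subvariety of frames which carry $s_0$ to $s$. This subvariety has dimension at most $\dim T+\dim G-\dim Gs_0$. The Ax-Schanuel theorem therefore gives
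\[\dim Gs_0<\dim T\le\dim V<\dim H,\]
where the last inequality holds because $\dim V\sim d^2A^2/2$ and $\dim H\sim d^2A^2$.

Under any Levi subgroup of $G$, the space $\bH_\C$ is the sum of $H_\C$ and a trivial representation. Nonzero vectors of $H_\C$ have orbits of dimension $\dim H$. So every Levi subgroup fixes $s_0$. Thus $s_0\in\bH'_\C$, where $\bH'\subset\bH$ is the largest sub-local system with unipotent monodromy. By repeated use of the theorem of the fixed part \cite{sz}, $\bH'$ is a mixed Hodge substructure. It meets $H$ trivially, so $W_2\bH'$ is pure and polarizable.

Evaluation on small discs in $C_t$ around the points of $S=|M_t|\setminus\Gamma$ is a morphism of mixed Hodge structures $\rho:\bH\to\Q(-1)^S$. It sends $s_0$ to a nonzero constant times the vector of coefficients of $M_t|_S$. By strictness and semisimplicity, this vector is $\rho(h)$ for a rational Hodge class $h\in W_2\bH'$.

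By the Lefschetz $(1,1)$ theorem, the image of $h$ in $H^2(X^\circ)$ is the class of a $\Q$-divisor $N$ on $X$, which we choose not to contain $C_t$. Add the points of $(|N|\cap C_t)\setminus\Gamma$ to $S$. Then $N$ has a Hodge class $[N]\in\bH$, and $h-[N]$ is a Hodge class in $H^1(C_t^\circ)/H^1(X^\circ)$. Lift it to $H^1(C_t^\circ,\Q)$. The lift lies in $F^1+H^1(X,\C)$, since $H^1(X^\circ,\C)=F^1+H^1(X,\C)$. By Abel's theorem, a multiple of its residue divisor comes from $\pic^0(X)$. Away from $\Gamma$, this residue divisor is $\pm(M_t-N|_{C_t})$. This gives the required relation.
\end{proof}

\section{Monodromy}\label{monodromy}

In this section, $\Gamma$ is a small reduced curve over $K$, with geometric components $\Gamma_i$. Let $\Sigma$ and $\Sigma_i$ be the sets of geometric points of $\Gamma\cap C$ and $\Gamma_i\cap C$. Let $G_i\subset\Gal(\Kb/K)$ be the stabilizer of $\Gamma_i$. Since $\Gamma$ may depend on $f$, the uniform position theorem does not apply to $\Sigma$. We prove a substitute.

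\begin{lemma}\label{code}
Let $c\le e=o(d)$, and let $p\in S\subset\Sigma$. Suppose that every element of $Q_{d-e}$ which vanishes on $S\setminus p$ also vanishes at $p$. Then some component $\Gamma_i$ through $p$ contains at least $(1-o(1))\,\Gamma_i\cdot C$ points of $S$.
\end{lemma}

\begin{proof}
By Riemann-Roch, $\cO_C(e)$ has a rational section whose poles are simple, lie in $S$, and include $p$. Multiply it by a small section vanishing on $\Gamma$, lift to $X$, and divide again. We get a rational section of $\cO(e)$ with divisor $N-N'$, where $N$ and $N'$ are small and have no common component. Let $\Gamma'$ be a component of $N'$ through $p$.

At a point $q\in C$, we have $(\Gamma'\cdot C)_q\le(N\cdot C)_q+1$, and the $1$ can be omitted if $q\notin S$. Since $C$ is smooth, the smaller of $(\Gamma'\cdot C)_q$ and $(N\cdot C)_q$ is at most $(\Gamma'\cdot N)_q$. Summing gives $\Gamma'\cdot C\le\Gamma'\cdot N+|S\cap\Gamma'|$. By \eqref{bezout}, $|S\cap\Gamma'|\ge(1-o(1))\,\Gamma'\cdot C$. By \eqref{bezout} again, $\Gamma'$ is a component of $\Gamma$.
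\end{proof}

The next lemma uses vector fields of the kind introduced by Voisin \cite{voisin96}.

\begin{lemma}\label{cb}
Let $k\le(\log d)^5$, and let $z\in C^k(\Kb)$ have distinct coordinates. There is an $e=O(k^2)$, with $e\ge c$, such that the following holds for all $\eta_1,\dots,\eta_k\in Q_{d-e}$. If $\eta_1(x_1)\cdots\eta_k(x_k)$ vanishes at all the other conjugates of $z$, then it vanishes at $z$.
\end{lemma}

\begin{proof}
Let $I_z$ be the ideal of the $k$ points. Choose $n=O(k)$, with $n\equiv d\pmod{c_0}$, large enough that $I_z(n)$ is $0$-regular for $\cO(c_0)$. Then $R_{d-n}\cdot H^0(I_z(n))$ spans $H^0(I_z(d))$. Take products of expressions $s(x_i)s'(x)-s'(x_i)s(x)$ with $s,s'\in R_{c_0}$, and of a general section in $x$. This gives sections $\pi_l(x)$ of degree $n$ in $x$ which vanish at $x=x_i$ for $i\ne l$, and such that $\pi_l(x_l)\ne0$ at $z$. Put $\lambda_l=\pi_l(x)/\pi_l(x_l)$.

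Consider the following twisted rational sections of $T_{X^k}\oplus V$:
\[v\Big(h-\sum_lh(x_l)\lambda_l\Big)\qquad\text{and}\qquad\theta(x_l)-\sum_ir_i(x_l)v_i\lambda_l.\]
Here $v,v_i\in R_{d-n}$, $h\in R_n$, $\theta\in H^0(T_X(c))$, and $\theta(f)=\sum r_iv_i$ on $C$. They are killed by all the $dF_l$ along $C^k$, and they span the common kernel of the $dF_l$ at $z$. They become regular on $X^k$ after multiplication by $\Pi=\prod\pi_l(x_l)$, which has degree $O(k)$ in each variable.

Choose $k$ of these regular fields which span a complement to $\{(\partial_vz,v):v\in V\}$ in that kernel. Contract $\Pi\,\eta_1(x_1)\wedge\dots\wedge\eta_k(x_k)\wedge\mathrm{vol}_V$ with them. For a suitable $e=O(k^2)$, multiplication by a section nonzero at $z$ brings the twist to $\cO(d,\dots,d)$. Call the result $\Xi$. Since $\Xi\wedge dF_l=0$ on $C^k$, we have $\Xi=\Phi\wedge dF_1\wedge\dots\wedge dF_k$ there. The special points of $C^k$ lie on the diagonals, where $\Pi$ vanishes. So Lemma \ref{trace} applies, with $W=V$, to the sum of the conjugates of $z$. The other conjugates contribute zero, so $z^*\Phi=0$. By the choice of the fields, this means that $\prod\eta_l(z_l)=0$.
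\end{proof}

\begin{lemma}\label{isolate}
The curve $\Gamma$ meets $C$ transversely, and $G_i$ is transitive on $\Sigma_i$. Let $k\le(\log d)^5$, let $z_l\in\Sigma_{i_l}$ be $k$ distinct points, and let $P_l\subset\Sigma_{i_l}$ have at least $|\Sigma_{i_l}|/20$ elements. Then $\prod(P_l\cup\{z_l\})$ contains a conjugate of $z=(z_1,\dots,z_k)$ other than $z$.
\end{lemma}

\begin{proof}
By Lemmas \ref{cb} and \ref{code}, the orbit of a point $p\in\Sigma$ contains at least $0.9\,\Gamma_i\cdot C$ points of some $\Gamma_i$ through $p$. At least $0.8\,\Gamma_i\cdot C$ of them are transverse intersections of $\Gamma_i$ and $C$. By \eqref{bezout}, one of these lies on no other component. So $\Gamma$ and $C$ are transverse at this point, and hence at $p$. The $\Sigma_i$ are therefore disjoint, and transitivity follows from the same count.

By Lemma \ref{code}, there is a section of $\omega_X(d-e')$ which vanishes on $\Sigma_{i_l}\setminus(P_l\cup\{z_l\})$ but not at $z_l$, for any $c\le e'=o(d)$. Multiply it by a small section which vanishes on the other components of $\Gamma$ but not at $z_l$. Now apply Lemma \ref{cb} to the resulting sections $\eta_l$.
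\end{proof}

\begin{lemma}\label{primitive}
The action of $G_1$ on $\Sigma_1$ is primitive.
\end{lemma}

\begin{proof}
Suppose there is a nontrivial system of $b$ blocks. If $b\ge3$, take $z_1,z_2$ in one block. Let $P_1$ and $P_2$ be disjoint unions of $\lfloor(b-1)/2\rfloor$ other blocks each. This contradicts Lemma \ref{isolate}.

Suppose $b=2$. Let $M$ be the sum of the points of a block $O$. It is defined over an extension of degree $m\le2\deg\Gamma$. Put $j_1=\deg\Gamma_1$, so that $|O|=dj_1/2$. A general projection maps $\Gamma_1$ birationally onto a plane curve of degree $c_0j_1$. The $v$ for which $\partial_v$ kills the coefficients of this plane curve form a subspace $V_1$ of codimension $O(j_1^2)$. For $v\in V_1$ and $p\in\Sigma_1$, the vector $\partial_vp$ is tangent to $\Gamma_1$.

Choose $e=o(d)$ with $\deg\Gamma=o(e)$. We may choose the general sections $x_0,\beta_1,\beta_2$ after $\Gamma$. Then Lemma \ref{triples} provides data for Proposition \ref{isotropy} in which $\alpha$ restricts to a nonzero twisted $1$-form on $\Gamma_1$. This form has $O(ej_1)$ zeros, so it is nonzero on a subset $O'\subset O$ with at least $dj_1/3$ elements. Fix $y$ vanishing nowhere on $O$, and consider the pairing
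\[R_{d-e_1}\times R_{e_3}\to\Kb,\qquad(u,s)\mapsto\sum_{p\in O}\frac{yus\,\alpha|_{\Gamma_1}}{df|_{\Gamma_1}}(p).\]
By Lemma \ref{code}, $O$ imposes independent conditions on $Q_{d-e_1-c}$, and hence on $R_{d-e_1}$. An $s$ which vanishes on $O'$ vanishes on $\Gamma_1$. So the rank of the pairing is $\dim R_{e_3}|_{\Gamma_1}$. By comparison with the plane model, this is at least $e_3j_1/2$.

On the other hand, \eqref{deltap} and Proposition \ref{isotropy} show that the pairing vanishes when $u\in U$, $s\in S$, and $au,a's\in V_1$. So its rank is $O(m+j_1^2)=o(e_3j_1)$, a contradiction.
\end{proof}

\begin{proposition}\label{alternating}
The image of $G_i$ in the symmetric group of $\Sigma_i$ contains the alternating group. For $i\ne i'$, the group $G_i\cap G_{i'}$ is transitive on $\Sigma_i\times\Sigma_{i'}$.
\end{proposition}

\begin{proof}
Let $G$ be the image of $G_1$, and let $n=|\Sigma_1|$, so $d\le n\le d^2$. By Mar\'oti's theorem \cite[Theorem 1.1]{maroti}, a primitive group $G$ of degree $n>24$ satisfies one of the following. Either $|G|<n^{1+\log_2n}$, or $\mathfrak A_a^r\subset G\subset\mathfrak S_a\wr\mathfrak S_r$, acting on $r$-tuples of $b$-element subsets of an $a$-element set, with $b\le a/2$.

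In the first case, there is a set of at most $\log_2|G|$ points with trivial pointwise stabilizer. By transitivity it has $t=\lceil\log_2|G|\rceil$ disjoint translates. Let $z$ list their points, so that $k=O((\log d)^4)$. Every $g\ne1$ moves at least $t$ coordinates of $z$. Let $P$ contain each remaining point of $\Sigma_1$ independently with probability $1/4$. The probability that some $g\neq1$ sends all the coordinates which it moves into $P$ is at most $4^{-t}|G|\le1/n$. So there is a $P$ with $|P|\ge n/20$ for which this does not happen. Taking all $P_l=P$ contradicts Lemma \ref{isolate}.

In the second case, suppose that $br\ge2$. Regard the points of $\Sigma_1$ as indicator vectors in $\mathbb R^{ar}$, on which $G$ acts linearly. Two disjoint exchanges of elements produce distinct points with $z_1+z_3=z_2+z_4$. Let $w$ be a linear form which is injective on $\Sigma_1$. Let $P_1=P_3$ consist of the $\lceil n/20\rceil$ points where $w$ is largest, and $P_2=P_4$ of the $\lceil n/20\rceil$ points where it is smallest. By averaging over $G$, we may assume that no $z_l$ lies in $P_1\cup P_2$. Every other element $y$ of $\prod(P_l\cup\{z_l\})$ then has $w(y_1+y_3)>w(y_2+y_4)$. This contradicts Lemma \ref{isolate}. So $b=r=1$, which proves the first assertion.

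The index of $G_1\cap G_2$ in $G_1$ and in $G_2$ is at most $\deg\Gamma=o(d)$. So the subgroup of $G_1\cap G_2$ which acts by even permutations on $\Sigma_1$ and $\Sigma_2$ surjects onto both alternating groups. By Goursat's lemma, it is either transitive on $\Sigma_1\times\Sigma_2$, or it preserves the graph of a unique bijection $\sigma:\Sigma_1\to\Sigma_2$. In the latter case $G_1\cap G_2$ also preserves the graph. Take $z=(z_1,\sigma z_1)$, and sets $P_l$ not containing $z_l$ with $\sigma P_1\cap P_2=\emptyset$. This again contradicts Lemma \ref{isolate}.
\end{proof}

\section{Proof of the Franchetta Theorem for Multisections}\label{proof}

We keep an extension $L/K$ of degree $m=o(d^2)$. Let $\Lambda\subset\pic(C_{\Kb})$ be the subgroup generated by $\pic(X_{\Kb})$ and $C(L)$. We first prove Theorem \ref{structure} up to torsion.

\begin{proposition}\label{rational}
The set $C(L)$ has at most one point. The conjugates of such a point form the transverse intersection of $C$ with a small curve over $K$. Every element of $\Pic_C(L)$ has a positive multiple in $\Lambda$.
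\end{proposition}

\begin{proof}
Let $\Gamma$ be any small reduced curve over $K$, and put $G'=\Gal(\Kb/L)$. Call $p\in\Sigma_i$ \emph{fixed} if $G'\cap G_i$ fixes it. Two distinct fixed points $p\in\Sigma_i$ and $q\in\Sigma_{i'}$ would form a pair with at most $m$ images under $G_i\cap G_{i'}$. By Proposition \ref{alternating}, the pair has at least $d(d-1)$ images. So there is at most one fixed point, and if it exists it is defined over $L$.

Let $O\subset\Sigma$ be stable under $G'$. Then $O\cap\Sigma_i$ has at most $m<\binom d2$ images under the alternating group. So $O\cap\Sigma_i$ or its complement in $\Sigma_i$ is empty or a fixed point. The sum of the points of $\Sigma_i$ comes from $\pic(X_{\Kb})$. Hence every divisor over $L$ supported on $\Sigma$ lies in $\Lambda$.

The conjugates of any two points of $C(L)$ number $o(d^2)$, so they lie on a small curve over $K$. The first two assertions now follow from the first paragraph and Lemma \ref{isolate}. Finally, a multiple of any element of $\Pic_C(L)$ is represented by a divisor over $L$. Apply Theorem \ref{smallcurve} to it, and sum the resulting relation over its conjugates over $L$. This expresses a multiple as a class from $X$ plus a divisor over $L$ supported on $\Sigma$.
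\end{proof}

It remains to divide by primes.

\begin{lemma}\label{root}
If $M\in\Pic_C(L)$ and $\ell M$ comes from $\pic(X_{\Kb})$ for a prime $\ell$, then so does $M$.
\end{lemma}

\begin{proof}
After subtracting an element of $\pic^0(X_{\Kb})$, we have $\ell M=N|_C$ with $N\in\pic(X)$, and $M$ has at most $m$ conjugates modulo $\pic^0(X)[\ell]$. The $\ell$-th roots of $N|_C$ form a finite \'etale cover of the complement of the discriminant in $V$. The fundamental group of this complement is generated by the meridians of the discriminant, which are all conjugate. If they all fix $M$, then $M$ is a rational section. It then comes from $X$ by Woolf's theorem, whose hypothesis holds for large $d$.

Otherwise some meridian moves $M$. Its monodromy is supported on an annulus around a vanishing cycle, inside a ball on which $N$ is trivial. So it changes $M$ by a nonzero multiple of that cycle in $H_1(C,\Z/\ell)$. By conjugacy, the differences of conjugates of $M$ span a space containing all the vanishing cycles. These span a subspace of bounded codimension in $H_1(C,\Z/\ell)$, by the Lefschetz theorem. Hence $m\ge2g(C)-O(1)$, which contradicts $m=o(d^2)$.
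\end{proof}

\begin{lemma}\label{indivisible}
Let $p\in C(L)$ and $M\in\Pic_C(L)$. Suppose that $\ell M=N|_C+ap$, with $\ell$ prime, $N\in\pic(X_L)$ and $a\in\Z$. Then $\ell$ divides $a$.
\end{lemma}

\begin{proof}
Put $d_1=\lfloor d/2\rfloor$ and $d_2=d-d_1$. Let $f_1,f_2,f_3$ be independent generic sections of degrees $d_1,d_2,d$, and let $K_0$ be the field generated by their coefficients. The substitution $f=f_1f_2+tf_3$ embeds $K$ in $K_0((t))$. It gives a regular model $\cC$ with special fiber $C_0=C_1\cup C_2$. Embed $L$ in an extension $F$ of $K_0((t))$ of degree at most $m$, with residue field $F_0$ and ramification index $r$. By uniform position, the Galois group of the $n=d_1d_2A^2$ nodes over $K_0$ is $\mathfrak S_n$. Since $m<n$, the nodes form a single closed point over $F_0$. In particular, $p$ specializes to a smooth point $p_0$ of $C_0$.

The base change of $\cC$ to the valuation ring of $F$ is regular away from this closed point. Its local class group there is $\Z/r$, generated by $C_1$, and $rC_1$ is the pullback of the Cartier divisor $C_1\subset\cC$. So $M$ extends to a line bundle on the base change. Restricting to $C_0$, we get
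\begin{equation}\label{special}
\ell M_0=N_0+ap_0+j\Theta,\qquad\Theta=\cO_\cC(C_1)|_{C_0},
\end{equation}
for some integer $j$, where $N_0$ is the specialization of $N$.

We claim that $\ell$ divides $j$. Adjoin to $F_0$ the algebraic closure $k_0$ of the field of coefficients of $f_1$ and $f_2$, and call the result $F_1$. The nodes $x_1,\dots,x_n$ are defined over $k_0$. Let $w$ be a valuation of $F_1$ which is trivial on $k_0$. Given a line bundle on $C_0$ over $F_1$, extend its restrictions to $C_1$ and $C_2$ over the valuation ring, and take the valuations of the $n$ gluing maps. This defines a homomorphism to $w(F_1^*)^n$ modulo the diagonal. It kills $N_0$, and it sends $p_0$ to a vector with at most one nonzero coordinate. Since $\Theta=\cO(d_1)-\operatorname{div}(f_3|_{C_1})$, it sends $\Theta$ to $\pm(w(f_3(x_i)))_i$.

The first $k=\lfloor d/2c_0\rfloor$ of the $f_3(x_i)$ are algebraically independent over $k_0$. So we can choose $w$ such that their values are a basis of the value group $\Z^k$ of $K_0k_0$. This group has index at most $m$ in $w(F_1^*)$. If $\ell\nmid j$, then \eqref{special} shows that all differences among some $k-1$ of the basis vectors are divisible by $\ell$ in $w(F_1^*)$. This gives $\ell^{k-2}\le m$, which is false. The claim follows.

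Taking degrees on $C_1$ in \eqref{special}, we see that $\ell$ divides $d_1N\cdot A+a$ if $p_0\in C_1$, and that $\ell$ divides $d_1N\cdot A$ if $p_0\in C_2$. Both cases occur, for suitable embeddings of $L$. Indeed, the conjugates of $p$ are cut out by a small curve, whose specialization meets both $C_1$ and $C_2$ and contains neither. So $\ell$ divides $a$.
\end{proof}

We can now complete the proofs of both theorems.

\begin{proof}[Proof of Theorem \ref{structure}]
The group $\Lambda\cap\Pic_C(L)$ is generated by $\pic(X_L)$ and $C(L)$. The quotient of $\Pic_C(L)$ by it is torsion by Proposition \ref{rational}, and torsion-free by Lemmas \ref{indivisible} and \ref{root}. So the quotient is zero. A point $p\in C(L)$ does not come from $X$, since it has degree one. By Lemma \ref{root}, no nonzero multiple of $p$ does, so the sum is direct. The assertions about $C(L)$ are contained in Proposition \ref{rational}. Thus the theorem cannot fail along a sequence with $m=o(d^2)$.
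\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
For large $d$ we have $d\mu\le\varepsilon d^2$. If $[L:K]<d\mu$, then $C(L)$ is empty, since by Theorem \ref{structure} a point of $C(L)$ would have at least $d\mu$ conjugates. So $\pic(X_L)\to\Pic_C(L)$ is surjective. Example \ref{onepoint} gives an extension of degree $d\mu$ for which it is not.
\end{proof}

\end{document}
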